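\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\one}{\boldsymbol{1}}

\begin{document}
\title{A short proof of the spectral Moore bound for bipartite regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen and Nozaki bounded the order of a connected bipartite regular graph in terms of its valency and second eigenvalue, and showed that the graphs meeting their bound are distance-regular. We obtain the bound and its equality case from a single test vector, without linear programming or orthogonal polynomials. We also reprove their result that an extremal graph of valency at least three cannot have diameter $11$ or diameter greater than $14$. Here an argument modulo $4$ replaces all computer calculations.
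\end{abstract}

\section{Introduction}

For a connected regular graph $\Gamma$, write $\lambda_2(\Gamma)$ for the second largest eigenvalue of its adjacency matrix. The Alon--Boppana theorem (see \cite{Nil}) limits how small this eigenvalue can be: when $\theta<2\sqrt{k-1}$, only finitely many connected $k$-regular graphs satisfy $\lambda_2\le\theta$. The spectral Moore problem asks for the largest order $v(k,\theta)$ of such a graph, and for the largest order $b(k,\theta)$ of a bipartite one. A general bound on $v(k,\theta)$ was derived in \cite{CKNV} from Nozaki's linear programming method \cite{Noz}; see \cite{CGNX,Gup} for recent work on this function.

The bipartite problem was treated by Cioab\u{a}, Koolen and Nozaki \cite{CKN}, who extended results of H\o holdt and Justesen \cite{HJ}. Take integers $k\ge2$ and $t\ge4$ and a real number $c>0$, and put
\[
d=t-1,\qquad (c_0,c_1,\dots,c_d)=(0,1,\dots,1,c,k),\qquad b_i=k-c_i .
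\]
Let $\bB(k,t,c)$ be the matrix indexed by $0,\dots,d$ that has $c_i$ in position $(i,i-1)$, $b_i$ in position $(i,i+1)$, and zeros elsewhere. The same rule defines $\bB(k,3,1)$. The main theorem of \cite{CKN} says that the second largest eigenvalue $\theta$ of $\bB(k,t,c)$ satisfies
\begin{equation}\label{eq:bound}
b(k,\theta)\le M(k,t,c):=2\left(\sum_{i=0}^{t-4}(k-1)^i+\frac{k(k-1)^{t-3}}{c}\right),
\end{equation}
and it identifies the extremal graphs. Its proof sets up a linear programming bound and expresses the characteristic polynomial of $\bB(k,t,c)$ through orthogonal polynomials. Feasibility is checked with a positivity theorem of Cohn and Kumar \cite{CK} and the non-negativity of linearization coefficients. The equality case rests on a spectral characterization of distance-regularity \cite{ADF}. The later extensions to hypergraphs \cite{CKMNO} and semiregular graphs \cite{Lat} also use linear programming.

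In this paper, we prove the same theorem directly. We copy a decreasing eigenvector of $\bB(k,t,c)^2$ onto one color class of the graph, according to the distance from a fixed vertex. The hypothesis on $\lambda_2$ forces the resulting vector to have non-negative sum, while too many vertices would make the sum negative. At equality the vector is an eigenvector, and the intersection numbers can be read off from it. Test vectors that depend only on distance go back to Nilli \cite{Nil} and Friedman \cite{Fri} (see also \cite{FT}), and are discrete relatives of Cheng's comparison argument \cite{Che}. What makes the argument exact here is that the vector is continued by a negative constant outside a ball, and that we examine its sum.

We also shorten the proof of the second result of \cite{CKN}, which excludes extremal graphs of diameter $d=11$ or $d\ge15$ when $k\ge3$. Following Fuglister \cite{Fug}, the original proof reduces a polynomial modulo $2$ and modulo $3$ to obtain a table of possible diameters. It then removes twelve of them by computer, using estimates on multiplicities for five. We keep the multiplicity formula and the reduction modulo $2$ from \cite{CKN}, proving both again, and replace the rest by working modulo $4$. Both theorems belong to \cite{CKN}; our contribution is to the proofs.

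Section~\ref{sec:pre} constructs the decreasing eigenvector. Section~\ref{sec:bound} proves \eqref{eq:bound} with its equality case, and Section~\ref{sec:non} proves the restriction on the diameter. Section~\ref{sec:con} contains two remarks.

\section{Preliminaries}\label{sec:pre}

Write $\bB=\bB(k,t,c)$ and $M=M(k,t,c)$. Define $k_0,\dots,k_d$ by $k_0=1$ and $k_ib_i=k_{i+1}c_{i+1}$, so that
\[
k_i=k(k-1)^{i-1}\quad(1\le i\le d-2),\qquad k_{d-1}=k(k-1)^{d-2}/c .
\]
Let $\Lambda=\{d-1,d-3,\dots\}$, ending at $0$ or $1$. Since $k(k-1)^{i-1}=(k-1)^i+(k-1)^{i-1}$, we have
\begin{equation}\label{eq:M}
M/2=\sum_{i\in\Lambda}k_i .
\end{equation}
In the recurrences below, a term whose index is out of range has coefficient zero and is omitted.

We use two textbook facts.
\begin{itemize}
\item[(PF)] A real tridiagonal matrix with positive entries next to the diagonal has real eigenvalues. The largest is simple, and it is the only one with a positive eigenvector. (The matrix is diagonally similar to a symmetric one, and the Perron--Frobenius theorem applies after adding a multiple of $\bI$.)
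\item[(DR)] The distinct eigenvalues of a distance-regular graph are the eigenvalues of the quotient matrix of its distance partition. If the graph has $n$ vertices, $k_i$ of them at distance $i$ from a given one, then the eigenvalue belonging to a right eigenvector $\psi$ of this matrix has multiplicity $n\psi_0^2/\sum_ik_i\psi_i^2$ \cite[Section 4.1 and Theorem 4.1.4]{BCN}.
\end{itemize}

Let $\bQ$ be the principal submatrix of $\bB^2$ indexed by $\Lambda$. Its rows sum to $k^2$, so
\begin{equation}\label{eq:Q}
(\bQ\psi)_i=k^2\psi_i+p_i(\psi_{i-2}-\psi_i)-r_i(\psi_i-\psi_{i+2}),
\end{equation}
where $p_i=c_ic_{i-1}$ (with $p_0=0$) and $r_i=b_ib_{i+1}$. For $i\in\Lambda$ with $i\le d-3$, the entries $r_i$ and $p_{i+2}$ are positive, whatever the value of $c>0$, and $k_ir_i=k_{i+2}p_{i+2}$.

For $c>k$ the matrix $\bB$ may have non-real eigenvalues, so $\theta$ always means its second largest \emph{real} eigenvalue. The next lemma is the classical monotonicity of the second eigenvector of such a tridiagonal matrix (compare \cite[Section 4.1]{BCN}).

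\begin{lemma}\label{lem:psi}
If $\theta>0$, then $\theta<k$, and there is a strictly decreasing vector $(\psi_i)_{i\in\Lambda}$ with $\bQ\psi=\theta^2\psi$ and $\sum_{i\in\Lambda}k_i\psi_i=0$. In particular, $\psi_{d-1}<0$.
\end{lemma}

\begin{proof}
By (PF), the largest eigenvalue of $\bQ$ is $k^2$, and it is simple. Since $\bB$ interchanges the even and odd coordinates, $\det(x\bI-\bB)$ and $\det(x^2\bI-\bQ)$ agree up to a power of $x$. Hence $\theta^2<k^2$ is the second largest eigenvalue of $\bQ$. Let $\psi$ be an eigenvector for it. As $\bQ$ is self-adjoint for the weights $k_i$, the vector $\psi$ is orthogonal to the constants, that is, $\sum k_i\psi_i=0$.

By \eqref{eq:Q}, the action of $\bQ$ modulo constant vectors is given, in the coordinates $\eta_i=\psi_i-\psi_{i+2}$, by
\[
\eta_i\longmapsto p_i\eta_{i-2}+(k^2-r_i-p_{i+2})\eta_i+r_{i+2}\eta_{i+2}.
\]
This tridiagonal matrix has the eigenvalues of $\bQ$ other than $k^2$, so its largest eigenvalue is $\theta^2$. By (PF), all $\eta_i$ are positive, after replacing $\psi$ by $-\psi$ if necessary.
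\end{proof}

\section{The upper bound and its equality case}\label{sec:bound}

A connected bipartite graph of valency $k\ge2$ has $\lambda_2\ge0$, so only $\theta\ge0$ is of interest.

\begin{theorem}[{\cite[Theorem 4.1]{CKN}}]\label{thm:main}
Let $k\ge2$, $t\ge4$ and $c>0$, and let $\theta\ge0$ be the second largest eigenvalue of $\bB(k,t,c)$. Then
\[
b(k,\theta)\le M(k,t,c).
\]
The graphs that meet the bound are exactly the bipartite distance-regular graphs with quotient matrix $\bB(k,t,c)$, where $1\le c<k$, or $\bB(k,t-1,1)$, where $c=k$. Thus equality holds precisely when such a graph exists.
\end{theorem}

\begin{proof}
A distance-regular graph as in the statement has $M$ vertices by \eqref{eq:M}, and $\lambda_2\le\theta$ by (DR). For $c=k$ we use here that $\bB$ is block triangular with diagonal blocks $\bB(k,t-1,1)$ and $(0)$.

Now let $\Gamma$ be any connected bipartite $k$-regular graph with $\lambda_2(\Gamma)\le\theta$. Fix a vertex $v$, and let $X$ be the color class whose distances from $v$ have the parity of $d-1$. It contains half of the vertices. Let $\bW$ be the $X\times X$ block of the square of the adjacency matrix. Then $\bW\one=k^2\one$, and
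\begin{equation}\label{eq:nsd}
\bW-\theta^2\bI\ \text{ is negative semidefinite on }\one^\perp .
\end{equation}

If $\theta=0$, then $\bW$ has rank one and $\Gamma=K_{k,k}$. For $t\ge5$ we have $M>2k$. For $t=4$ the eigenvalues of $\bB$ are $\pm k$ and $\pm\sqrt{k-c}$, so $c=k$ and $M=2k$; the quotient matrix of $K_{k,k}$ is $\bB(k,3,1)$. We may therefore assume $\theta>0$ and take $\psi$ from Lemma~\ref{lem:psi}.

\medskip
\emph{The test vector.} For $i\in\Lambda$ with $i\le d-3$, let $X_i$ be the set of vertices at distance $i$ from $v$, so that $|X_i|\le k_i$. Let $X_{d-1}$ be the rest of $X$. Define $w\in\mathbb R^X$ by
\[
w(x)=\psi_i\qquad(x\in X_i).
\]
For $x\in X_i$, let $p(x)$ and $r(x)$ count the walks of length two from $x$ to $X_{i-2}$ and to $X_{i+2}$. All other walks of length two from $x$ end in $X_i$. Comparing with \eqref{eq:Q} gives
\begin{equation}\label{eq:key}
(\bW w-\theta^2w)(x)=\bigl(p(x)-p_i\bigr)(\psi_{i-2}-\psi_i)+\bigl(r_i-r(x)\bigr)(\psi_i-\psi_{i+2}).
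\end{equation}
Every vertex other than $v$ has a neighbor closer to $v$. For $i\le d-3$ this gives $p(x)\ge p_i$ and $r(x)\le b_ib_{i+1}=r_i$. So \eqref{eq:key} is non-negative outside $X_{d-1}$.

\medskip
\emph{The bound.} The vector $u=w-\psi_{d-1}\one$ is non-negative, vanishes on $X_{d-1}$, and has mean $\bar u>0$. Let $w_0$ be the common projection of $u$ and $w$ onto $\one^\perp$. Then
\begin{equation}\label{eq:one}
0\le\langle u,(\bW-\theta^2\bI)w\rangle
=\langle w_0,(\bW-\theta^2\bI)w_0\rangle+(k^2-\theta^2)\,\bar u\,\langle w,\one\rangle .
\end{equation}
By \eqref{eq:nsd}, it follows that $\langle w,\one\rangle\ge0$. On the other hand, $\sum k_i\psi_i=0$ and \eqref{eq:M} give
\begin{equation}\label{eq:two}
\langle w,\one\rangle=|X|\psi_{d-1}+\langle u,\one\rangle
\le|X|\psi_{d-1}+\sum_{i\in\Lambda}k_i(\psi_i-\psi_{d-1})
=\Bigl(|X|-\frac M2\Bigr)\psi_{d-1}.
\end{equation}
Since $\psi_{d-1}<0$, we conclude that $2|X|\le M$.

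\medskip
\emph{Equality.} Suppose that $2|X|=M$. Then $\langle w,\one\rangle=0$ by \eqref{eq:two}, so $w=w_0$. Now \eqref{eq:nsd} and \eqref{eq:one} force $\bW w=\theta^2w$, and \eqref{eq:key} vanishes for every $x$.

For $x\in X_i$ with $i\le d-3$, this gives $r(x)=b_ib_{i+1}$. Thus $x$ has $b_i$ neighbors at distance $i+1$ from $v$, and each of these has $b_{i+1}$ neighbors at distance $i+2$. Hence, for $1\le j\le d-2$, every vertex at distance $j$ has exactly one neighbor at distance $j-1$. In particular, $X_{d-1}$ is not empty.

For $x\in X_{d-1}$, we get $p(x)=p_{d-1}=c>0$. So $x$ is at distance exactly $d-1$ from $v$, and it has exactly $c$ neighbors at distance $d-2$. Therefore $c\in\{1,\dots,k\}$, and no vertex is at distance $d+1$. The distance partition from $v$ is thus equitable, with quotient matrix $\bB(k,t,c)$ if $c<k$ and $\bB(k,t-1,1)$ if $c=k$. As $v$ was arbitrary, $\Gamma$ is distance-regular.
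\end{proof}

\section{Non-existence of extremal graphs of large diameter}\label{sec:non}

This section is independent of the proof above. Its goal is the following result.

\begin{theorem}[{\cite[Theorem 5.1]{CKN}}]\label{thm:non}
Suppose that a distance-regular graph has quotient matrix $\bB(k,d+1,c)$, where $k\ge3$ and $1\le c\le k-1$. Then $d\le14$ and $d\ne11$.
\end{theorem}

Fix such a graph, with $n$ vertices and $d\ge3$. Put $q=k-1$, and write $\rho=(c-1)/q=a/b$ with coprime integers $0\le a<b$. Define
\[
f(z)=bz^d+az^{d-1}-az-b,\qquad Y(y)=aby+a^2+b^2,\qquad C(y)=(2-y)Y(y).
\]

\subsection{Multiplicities}

\begin{lemma}\label{lem:mult}
If $z_0$ is a complex zero of $f$, then $y_0=z_0+1/z_0$ has degree at most two over $\mathbb Q$. If two such numbers have different minimal polynomials $h_1,h_2$ of degree two, then $C$ is a rational linear combination of $h_1$ and $h_2$.
\end{lemma}

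\begin{proof}
We have $z_0^{d-1}(bz_0+a)=az_0+b$ and
\[
|bz_0+a|^2-|az_0+b|^2=(b^2-a^2)(|z_0|^2-1),
\]
so $|z_0|=1$. The cases $z_0=\pm1$ are trivial. Otherwise $y_0=2\cos2\alpha$ with $0<\alpha<\pi/2$, and $f(z_0)=0$ reads
\begin{equation}\label{eq:sin}
\sin d\alpha+\rho\sin(d-2)\alpha=0 .
\end{equation}
We show that $\lambda=2\sqrt q\cos\alpha\in(0,k)$ is an eigenvalue of the graph, and compute its multiplicity.

The map $\psi\mapsto\delta$ given by $\delta_i=\psi_{i-1}-\psi_{i+1}$ $(1\le i\le d-1)$ is onto, and its kernel is spanned by eigenvectors of $\bB$ for $k$ and $-k$. It carries $\bB$ to the operator $\delta_i\mapsto c_{i-1}\delta_{i-1}+b_{i+1}\delta_{i+1}$. Since $b_{d-1}=q(1-\rho)$, equation \eqref{eq:sin} says that
\[
\delta_i=\frac{\sin i\alpha}{q^{i/2}}\quad(i\le d-2),\qquad
\delta_{d-1}=\frac{\sin(d-1)\alpha}{(1-\rho)q^{(d-1)/2}}
\]
is an eigenvector of this operator for $\lambda$. As $\lambda\ne\pm k$, it is the image of a vector $\psi$ with $\bB\psi=\lambda\psi$. The first two rows of this equation give $\psi_0=kq\delta_1/(k^2-\lambda^2)$. Row $i$ gives
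\[
k(c_i\psi_{i-1}^2+b_i\psi_{i+1}^2)-\lambda^2\psi_i^2=b_ic_i\delta_i^2 .
\]
Multiplying by $k_i$ and summing over $0\le i\le d$, we obtain
\[
(k^2-\lambda^2)\sum_ik_i\psi_i^2=kS,\qquad\text{where}\quad
S=\sum_{i=1}^{d-2}\sin^2i\alpha+\frac{\sin^2(d-1)\alpha}{1-\rho}.
\]

Put $\beta=(d-1)\alpha$ and $\sigma=(1+\rho)/(1-\rho)$. Then \eqref{eq:sin} becomes $\cot\beta=-\sigma\cot\alpha$. From $2\sum_{i=1}^{d-2}\sin^2i\alpha=d-1-\sin^2\beta\,(1+\cot\beta\cot\alpha)$, we get
\[
2S=d-1+\frac{\sigma\sin^2\beta}{\sin^2\alpha}
=d-1+\frac{\sigma}{\sin^2\alpha+\sigma^2\cos^2\alpha}
=d-1+\frac{b^2-a^2}{Y(y_0)} .
\]
Also $4\sin^2\alpha=2-y_0$ and $k^2-\lambda^2=q^2+1-qy_0$. By (DR), the multiplicity of $\lambda$ is
\[
m=\frac{nkq\sin^2\alpha}{(k^2-\lambda^2)S}=\frac{nkq}{2}\cdot\frac{C(y_0)}{D(y_0)},
\]
where $D(y)=(q^2+1-qy)\bigl((d-1)Y(y)+b^2-a^2\bigr)$.

So $y_0$ is a zero of $D-\mu C$ for the rational number $\mu=nkq/(2m)$. This polynomial has degree at most two, and it is not zero because $C(2)=0<D(2)$. The first claim follows. In the second, $h_1$ and $h_2$ are proportional to $D-\mu_1C$ and $D-\mu_2C$ with $\mu_1\ne\mu_2$, and we subtract.
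\end{proof}

\subsection{Reduction modulo 4}

Define $N\in\{d,d-1,d-2\}$ according to the parities of $a$ and $b$, as follows.
\[
\begin{array}{lll}
a\text{ even:}&N=d,&zf=(bz+a)(z^N-1)-a(z^2-1);\\[2pt]
a,b\text{ odd:}&N=d-1,&\phantom{z}f=(bz+a)(z^N-1)+(b-a)(z-1);\\[2pt]
b\text{ even:}&N=d-2,&\phantom{z}f=z(bz+a)(z^N-1)+b(z^2-1).
\end{array}
\]
Each of these identities has the form
\begin{equation}\label{eq:F}
F=P\cdot(z^N-1)+2R,
\end{equation}
where $F$ is $f$ or $zf$, $P$ is congruent to $z$ or $z+1$ modulo $2$, and $R$ is an integer multiple of $z-1$ or $z^2-1$.

\begin{lemma}\label{lem:four}
We have $N\in\{1,2,3,4,5,6,8,10,12\}$. If $N=10$ and $a,b$ are odd, then $a\equiv b\pmod4$.
\end{lemma}

\begin{proof}
Factor the primitive polynomial $f$ into irreducibles $f_j\in\mathbb Z[z]$. By Lemma~\ref{lem:mult} and Gauss's lemma, each $f_j$ divides $z^2h(z+1/z)$ for some primitive $h\in\mathbb Z[y]$ of degree at most two. In particular, $\deg f_j\le4$.

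Write $N=2^sN_0$ with $N_0$ odd, and let $\zeta\in\overline{\mathbb F}_2$ have order $N_0$. By \eqref{eq:F}, $\zeta$ is a zero of some $f_j$, so $\zeta+\zeta^{-1}\in\mathbb F_4$. Then $\zeta^4+\zeta^{-4}=\zeta+\zeta^{-1}$, whence $\zeta^4=\zeta^{\pm1}$ and $N_0\in\{1,3,5\}$.

The cyclotomic polynomial $\Phi$ of order $N_0$ is therefore irreducible modulo $2$. Let $\nu(G)$ be its multiplicity as a factor of $G$ modulo $2$, and let $E=4/\deg\Phi$. Thus $E=4,2,1$ for $N_0=1,3,5$, and $\nu(f_j)\le E$ for all $j$. Write $f_j=\Phi^{\nu(f_j)}S_j+2T_j$ and multiply out. A term that survives modulo $4$ contains at most one factor $2T_j$, so
\begin{equation}\label{eq:lift}
\Phi^{\nu(F)-E}\ \text{ divides $F$ modulo $4$ whenever }\nu(F)\ge E .
\end{equation}

Suppose that $N$ is not in the list. Then $N$ is even and $\ell=2^{s-1}>E$. Put $U=z^{N/2}-1$ and $\varepsilon=\nu(P)\le1$. We have $\nu(U)=\ell$, $\nu(F)=2\ell+\varepsilon$, and
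\[
F=PU^2+2(PU+R).
\]
Modulo $4$, the square $U^2$ is divisible by $\Phi^{2\ell}$, and $F$ is divisible by $\Phi^{2\ell+\varepsilon-E}$. Both exponents are at least $\ell+\varepsilon+1$. Since $\Phi$ is monic, it follows that $\nu(PU+R)\ge\ell+\varepsilon+1$. But $\nu(PU)=\ell+\varepsilon$, so we must have $\nu(R)=\ell+\varepsilon$. This is impossible: unless $R$ vanishes modulo $2$, we have $\nu(R)\le2<\ell$ for $N_0=1$, and $\nu(R)=0$ for $N_0>1$.

Finally, let $N=10$ with $a,b$ odd. Then $\nu(F)=2$ and $E=1$. By \eqref{eq:F} and \eqref{eq:lift}, the quartic $\Phi$ divides $(b-a)(z-1)$ modulo $4$, so $4$ divides $b-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Lemma~\ref{lem:four} gives $d\le N+2\le14$. Suppose that $d=11$. Then $N=10$, so $a$ and $b$ are odd and congruent modulo $4$. Hence $f\equiv b(z+1)(z^{10}-1)\pmod4$. Write $f=b(z-1)z^5H(z+1/z)$. Then $H$ is a monic quintic over the ring of rationals with odd denominator, and in this ring
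\[
H\equiv(y+2)\,\gamma\,(\gamma-2y)\pmod4,\qquad\text{where }\gamma=y^2+y-1 .
\]
The irreducible factors of $H$ have degree at most two by Lemma~\ref{lem:mult}, and $\gamma$ is irreducible modulo $2$. So $H=h_0h_1h_2$ with monic irreducible factors, where $h_0\equiv y\pmod2$ and $h_j=\gamma+2g_j$ with $\deg g_j\le1$ for $j=1,2$. Cancelling the monic polynomial $\gamma$ gives
\[
h_0\bigl(\gamma+2(g_1+g_2)\bigr)\equiv(y+2)(\gamma-2y)\pmod4 .
\]
Reducing modulo $\gamma$ and dividing by $2$, we find that $y(g_1+g_2)=y^2$ in the field $\mathbb F_2[y]/(\gamma)$. Thus $g_1+g_2\equiv y\pmod2$.

Modulo $2$, the polynomials $h_1$, $(h_1-h_2)/2$ and $C$ are therefore $y^2+y+1$, $y$ and $y^2$. These are linearly independent over $\mathbb F_2$. Hence $h_1$, $h_2$ and $C$ are linearly independent over $\mathbb Q$, contrary to Lemma~\ref{lem:mult}.
\end{proof}

\section{Conclusions}\label{sec:con}

The inequality in Theorem~\ref{thm:main} uses only three properties of the graph: the semidefiniteness \eqref{eq:nsd}, the bounds on $p(x)$ and $r(x)$, and the bounds on $|X_i|$. The same lines give the bound of \cite{CKNV} on $v(k,\theta)$. There one takes $X$ to be the whole vertex set, $\bW$ the adjacency matrix and $\bQ$ the tridiagonal matrix of \cite{CKNV}, with $\theta$ in place of $\theta^2$ and steps of length one.

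Cioab\u{a}, Koolen and Nozaki expect every graph in Theorem~\ref{thm:non} with $d\ge5$ to have $c=1$. We do not settle this. Lemma~\ref{lem:four} does restrict the parameters in the remaining cases; for example, $d=14$ requires $b$ to be even, and $d=9$ or $d=13$ requires $a$ and $b$ to be odd.

\end{document}
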